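\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\rH}{\mathrm H}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\medskip\noindent{\scshape #1}\ }
\newenvironment{statement}[1]{\par\medskip\noindent{\bfseries #1.}\ \itshape}{\par\medskip}

\title[Quasi-BV algebras without an orientation]{Higher homotopies and curvature:\\ quasi-Gerstenhaber and quasi-Batalin-Vilkovisky algebras without an orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huebschmann associated a quasi-Batalin-Vilkovisky algebra to a Lie-Rinehart triple whose transverse constituent is projective of finite rank and has an invariant volume form. These hypotheses are replaced by a necessary and sufficient condition, valid over any ground ring and for a class of triples which includes non-projective modules and modules of infinite rank. Strict generators are shown to correspond to certain splittings of a canonical extension of Lie-Rinehart algebras. The extension itself always yields a quasi-Batalin-Vilkovisky algebra, and the quasi-Gerstenhaber structure always exists. The obstruction cannot be removed by adding higher homotopies. For a foliation, it vanishes precisely when there is a transverse atlas with locally constant Jacobians, and the Godbillon-Vey class is then zero. For the Witt algebra, it vanishes precisely when $13=0$ in the ground ring.
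\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the passage from Lie-Rinehart triples to quasi-Gerstenhaber and quasi-Batalin-Vilkovisky algebras, in the sense of Huebschmann \cite{H05}. We will determine when that passage is possible, and in how many ways.

Let $R$ be a commutative ring with 1. A \emph{Lie-Rinehart triple} $(A,H,Q)$ is a Lie-Rinehart algebra $(A,L)$ over $R$ with an $A$-module decomposition $L=H\oplus Q$ in which $H$ is a subalgebra. The $H$-component $\delta$ of the bracket on $Q$ need not vanish. As a result, the natural bracket on $\Alt_A(H,\Lambda_AQ)$ need not satisfy the Jacobi identity, and $\delta$ furnishes a third order operator $\Psi$ which should account for the defect. Theorem 6.10 of \cite{H05} assumes that $Q$ is finitely generated and projective of constant rank $n$ and that the triple is \emph{orientable}, that is, $\Lambda^n_AQ$ has an $H$-invariant basis element. It then provides a generator $\Delta$ of the bracket which is \emph{strict}: with $d$ the Rinehart differential, $d+\Delta+\Psi$ has square zero. The quasi-Gerstenhaber identities are deduced from this generator, and so are established only for orientable triples; see the end of Section 5 and Corollary 6.10.4 there.

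Several related results are known. For $H=0$, generators of square zero correspond to flat connections on $\Lambda_A^nQ$ and, for general $Q$, to right module structures on $A$ \cite{Kos,H98,Xu}. For $\delta=0$ and $Q$ finitely generated and projective, the correspondence with flat connections is Theorem 5.4.6 of \cite{Htw}. Over a field of characteristic zero, Vitagliano \cite{V1,V2} developed the theory for strong homotopy Lie-Rinehart algebras and obtained a homotopy Batalin-Vilkovisky algebra from a right module structure, the latter being part of the data. For pairs of Lie algebroids, Bandiera, Chen, Sti\'enon and Xu \cite{BCSX} constructed the homotopy Gerstenhaber brackets without an orientation. Generating operators on spinor modules twisted by a line bundle are studied in \cite{CS,CCLX}. To our knowledge, the existence of a strict generator for a general triple has not been decided.

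We will work with \emph{tame} triples, those for which the induced module $\Alt_A(H,A)\otimes_AQ$ is a subcomplex of $\Alt_A(H,Q)$, and with the algebra $\cG=\Lambda_AQ\otimes_A\Alt_A(H,A)$. If one of $H$ and $Q$ is finitely generated and projective, the other being arbitrary, the triple is tame and $\cG=\Alt_A(H,\Lambda_AQ)$. This covers every case in which $\Psi$ is defined in \cite{H05}. There are also tame triples in which both modules have infinite rank. To a tame triple we will attach an extension of Lie-Rinehart algebras
\[
0\longrightarrow A\longrightarrow\widehat L\longrightarrow L\longrightarrow0,
\]
canonically split over $H$ and independent of the complement $Q$. Our main result, Theorem 3.3, says that {\slshape strict generators correspond bijectively to the splittings of this extension which extend the given one over $H$}. More precisely, for any generator, the square of $d+\Delta+\Psi$ is contraction with a curvature form. Applying this to $\widehat L$, we will find that {\slshape $\cG$ is always a quasi-Gerstenhaber algebra, and is a quotient of a canonical quasi-Batalin-Vilkovisky algebra} (Theorem 4.1). For Lie algebroids the first half of this statement is contained in \cite{BCSX}. We will also show that {\slshape if $\cG$ has any commutative homotopy Batalin-Vilkovisky structure inducing its brackets, then it has a strict generator} (Theorem 4.2).

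For a foliation, the condition means that the transverse coordinate changes can be chosen to have locally constant Jacobians; in codimension one, that the foliation is transversely affine (Theorem 5.2). This is strictly weaker than orientability, and it forces the Godbillon-Vey class to vanish. It is necessary even for a homotopy Batalin-Vilkovisky structure of the most general kind, provided that structure is defined on the level of sheaves. The Laplacian $d\Delta+\Delta d$, for which Remark 6.17 of \cite{H05} found no interpretation in terms of foliations, turns out to represent the Atiyah class of the transverse determinant bundle.

Two examples mark the limits of these results. The obstruction is not an invariant of the quasi-isomorphism type of the algebra of global sections (5.5). In infinite rank, the full algebra $\Alt_A(H,\Lambda_AQ)$ may have neither a generator nor any operator which could play the role of $\Psi$ (6.2). This is why we use $\cG$. Tameness is what provides $\cG$ with its differential, and we make no claim about triples which are not tame.

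Our method is borrowed from semi-infinite cohomology. For Lie algebras, $\cG$ is a space of semi-infinite forms, $d+\Delta+\Psi$ is the BRST operator \cite{Fe,KS}, and $\widehat L$ is the central extension defined by Tate's cocycle \cite{Ta}. In that theory, the characterization of the differential by Cartan's formula and the passage to the central extension are familiar devices; see Akman \cite{Ak}, and Arkhipov \cite{Ar} for an interpretation by means of curved Lie algebroids. We will make these devices work over an algebra $A$ on which $L$ acts non-trivially, without bases or dual modules.

\section{Tame Lie-Rinehart triples}

Let $A$ be a commutative $R$-algebra. Consider an $A$-module $L=H\oplus Q$ with an alternating $R$-bilinear bracket and an $A$-linear map $L\to\operatorname{Der}_R(A)$ such that $[z,aw]=z(a)w+a[z,w]$. Throughout, $a,b\in A$, $x,y\in H$, $\xi,\eta\in Q$ and $z,w\in L$. Put
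\[
x\cdot\xi=\pr_Q[x,\xi],\quad \xi\cdot x=\pr_H[\xi,x],\quad
[\xi,\eta]_Q=\pr_Q[\xi,\eta],\quad\delta(\xi,\eta)=\pr_H[\xi,\eta].
\]
As in \cite{H05}, $(A,H,Q)$ is a \emph{pre-Lie-Rinehart triple} if $H$ is closed under the bracket, $(A,H)$ is a Lie-Rinehart algebra, and $x\cdot\xi$ makes $Q$ an $(A,H)$-module. It is a \emph{Lie-Rinehart triple} if, in addition, $(A,L)$ is a Lie-Rinehart algebra. A module has \emph{property} P if its $A$-linear forms separate its elements.

\head{Question 1.1.} Does a Lie-Rinehart triple which is not orientable determine a quasi-Gerstenhaber algebra?

\head{Question 1.2.} When does this algebra have a strict generator, and what are its strict generators?

\head{1.3. Operators and brackets.}
Let $\cG=\bigoplus_{p,q\ge0}\cG^q_p$ be a bigraded $R$-algebra, graded commutative for the parity of $p+q$. The \emph{degree} of $\cG^q_p$ is $q-p$. An operator has \emph{bidegree} $(j,k)$ if it maps $\cG^q_p$ to $\cG^{q+j}_{p+k}$. Operators are $R$-linear, commutators are graded, and an element of $\cG$ is identified with left multiplication by it. Koszul's forms \cite{Kos} are
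\[
\Phi^r_P(u_1,\dots,u_r)=[\cdots[P,u_1],\dots,u_r](1).
\]
The operator $P$ has \emph{order} $\le r$ if all its $(r+1)$-fold commutators with elements of $\cG$ vanish. The graded symmetric form $\Phi^r_P$ is then a derivation in each argument.

A \emph{quasi-Batalin-Vilkovisky structure} consists of operators $d,\Delta,\Psi$ annihilating 1, of bidegrees $(1,0)$, $(0,-1)$, $(-1,-2)$ and orders $\le1$, $\le2$, $\le3$, such that $D=d+\Delta+\Psi$ has square zero.

A \emph{quasi-Gerstenhaber structure} consists of operators $d$ and $\Psi$ of the same kinds, with $\Psi$ linear over $\cG^0_0$ and of square zero, and a graded symmetric biderivation $\ell_2$ of bidegree $(0,-1)$. The operations $\ell_1=d$, $\ell_2$, $\ell_3=\Phi^3_\Psi$ and $\ell_k=0$ $(k>3)$ are required to satisfy
\[
\sum_{k=1}^n\sum_\sigma\pm\,\ell_{n-k+1}\bigl(\ell_k(u_{\sigma1},\dots,u_{\sigma k}),u_{\sigma(k+1)},\dots,u_{\sigma n}\bigr)=0\qquad(n\ge1).
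\tag{1.3.1}
\]
Here $\sigma$ runs through the $(k,n-k)$-shuffles and $\pm$ is the Koszul sign. A \emph{generator} is an operator $\Delta$ of bidegree $(0,-1)$ with $\Phi^2_\Delta=\ell_2$. It is \emph{strict} if $(d,\Delta,\Psi)$ is a quasi-Batalin-Vilkovisky structure.

These are the notions of \cite{H05}, up to sign conventions: we use symmetric brackets and the classical signs in the Chevalley-Eilenberg formula. The cases $n=2,3,4$ of (1.3.1) correspond to (5.4)--(5.6) there.

\head{1.4. Tameness.}
Let $(A,H,Q)$ be a pre-Lie-Rinehart triple, and let $\cA=\Alt_A(H,A)$, with its Rinehart differential $d$. The off-diagonal blocks of $\operatorname{ad}z$ are $A$-linear maps
\[
f_z\colon Q\to H,\quad f_z(\eta)=\pr_H[z,\eta],\qquad
g_z\colon H\to Q,\quad g_z(y)=\pr_Q[z,y].
\]
We have $g_x=0$, and $-g_\xi$ is the Rinehart coboundary of $\xi$. We call the triple \emph{tame} if the canonical map $\cA\otimes_AQ\to\Alt_A(H,Q)$ is injective and its image contains every $g_z$. The second condition says that the image is a subcomplex. The triple is tame in each of the following cases:
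\begin{itemize}
\item[(a)] $H$ is finitely generated and projective;
\item[(b)] $Q$ is finitely generated and projective;
\item[(c)] $Q$ is projective and each $g_\xi$ takes its values in a finitely generated submodule.
\end{itemize}
Indeed, in cases (a) and (b) the canonical map is bijective. In case (c) it is injective because it is so for free modules, and a dual basis for $Q$ expresses $g_\xi$ as a finite sum of tensors.

From now on the triple is tame, and
\[
\cG=\Lambda_AQ\otimes_A\cA,\qquad\cG^q_p=\Lambda^p_AQ\otimes_A\cA^q .
\]
In cases (a) and (b) this is $\Alt_A(H,\Lambda_AQ)$. We regard $g_z=\sum\alpha_i\xi_i$ $(\alpha_i\in\cA^1)$ as an element of $\cG^1_1$ and put $\tr(fg_z)=\sum\alpha_i(f\xi_i)$ for $f\in\Hom_A(Q,H)$.

\head{1.5. The basic operators.}
The differential of $\cA$ extends to an odd derivation $d$ of $\cG$ with $d\xi=-g_\xi$. We have $d^2=0$, since this holds on $\cA$ and on $Q$. The contraction $i_x$ extends to an odd derivation which vanishes on $Q$. The diagonal blocks of $\operatorname{ad}z$ define an even derivation $\theta_z$, by $\theta_z\eta=\pr_Q[z,\eta]$ and
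\[
(\theta_z\alpha)(x_1,\dots,x_q)=z(\alpha(x_1,\dots,x_q))-\sum_j\alpha(x_1,\dots,\pr_H[z,x_j],\dots,x_q).
\]
Thus $[\theta_z,i_y]=i_{\pr_H[z,y]}$, and $\theta_x=[d,i_x]$ on $\cA$. The bracket (5.8.3) of \cite{H05}, in symmetric form, is the biderivation determined by
\[
\ell_2(\xi,\cdot)=\theta_\xi,\qquad\ell_2(\cA,\cA)=0 .
\tag{1.5.1}
\]
Its existence will also result from the proof of Theorem 4.1.

Write $\xi_{(j)}$ and $\xi_{(jk)}$ for the product $\xi_1\cdots\xi_p$ with the indicated factors omitted. For $f\in\Hom_A(Q,H)$ and $\alpha\in\cA$, put
\begin{align*}
\psi_f(\xi_1\cdots\xi_p\alpha)&=\sum_j(-1)^{j-1}i_{f(\xi_j)}(\xi_{(j)}\alpha),\tag{1.5.2}\\
\Psi(\xi_1\cdots\xi_p\alpha)&=\sum_{j<k}(-1)^{j+k+1}i_{\delta(\xi_j,\xi_k)}(\xi_{(jk)}\alpha).\tag{1.5.3}
\end{align*}
The right-hand sides are $A$-multilinear and alternating in the $\xi_j$. They therefore define $A$-linear operators which vanish on $\cA$. Up to sign, $\Psi$ is the operator (5.8.5) of \cite{H05}. Separating the terms with $j=1$ gives
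\[
[\psi_f,\eta]=i_{f(\eta)},\qquad[\Psi,\xi]=\psi_{f_\xi}.
\tag{1.5.4}
\]
Also $[\psi_f,i_x]=0$, because contractions anticommute. Finally, put
\[
c(x+\xi)=i_x+\xi,\qquad T_z=\theta_z+\psi_{f_z}-g_z .
\]
The operator $c(z)$ has degree $-1$ and square zero. It is $A$-linear and depends $A$-linearly on $z$. The operator $T_z$ has degree 0, and
\[
[T_z,i_y]=i_{\pr_H[z,y]}+g_z(y),\qquad[T_z,\eta]=\pr_Q[z,\eta]+i_{f_z(\eta)}.
\]
Hence $T=T_z$ satisfies
\[
[T,a]=z(a),\qquad[T,c(w)]=c([z,w])\qquad(a\in A,\ w\in L).
\tag{1.5.5}
\]

The next two lemmas will replace most calculations.

\begin{statement}{Lemma 1.6}
Let $P$ be an even or odd operator which vanishes on $\cA$. If $[P,\xi]=0$ for all $\xi$, then $P=0$. If $[P,\xi]$ has order $\le r-1$ for all $\xi$, then $P$ has order $\le r$.
\end{statement}

\begin{proof}
The first claim holds because the products $\xi_1\cdots\xi_p\alpha$ span $\cG$. For the second, it suffices to consider $(r+1)$-fold commutators with elements of the generating set $\cA\cup Q$, and these elements may be permuted. If one of them lies in $Q$, the commutator is zero by hypothesis. Otherwise the commutator vanishes on $\cA$ and commutes with $Q$, so it is zero by the first claim.
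\end{proof}

In view of (1.5.4), $\psi_f$ has order $\le2$ and $\Psi$ has order $\le3$.

\begin{statement}{Lemma 1.7}
Let $P$ be an operator of degree $k\ge0$ such that $P\cA\subseteq\cG^*_0\oplus\cG^*_1$ and $[P,c(w)]=0$ for all $w$. If $k>0$, then $P=0$. If $k=0$ and $P$ is $A$-linear, then $P$ is multiplication by an element of $A$.
\end{statement}

\begin{proof}
By tameness, an element of $\cG^q_0$ or $\cG^q_1$ with $q>0$ which is annihilated by every $i_x$ is zero. The element $Pa\in\cG^k_0\oplus\cG^{k+1}_1$ is annihilated by every $i_x$. So it is zero if $k>0$ and lies in $A$ if $k=0$. Subtracting $P(1)$ in the second case, we may assume $P\cA^0=0$. If $q\geq1$ and $P\cA^{q-1}=0$, then $i_xP\alpha=\pm Pi_x\alpha=0$ for $\alpha\in\cA^q$, whence $P\alpha=0$. Thus $P\cA=0$, and Lemma 1.6 applies.
\end{proof}

\section{The determinant extension}

In this section $(A,H,Q)$ is a tame Lie-Rinehart triple. We will construct an extension of $L$ which, in finite rank, consists of the infinitesimal automorphisms of $\Lambda^n_AQ$.

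\head{2.1. Construction.}
Let $\widehat L$ be the set of pairs $(z,T)$ where $T$ is an operator of degree 0 which satisfies (1.5.5) and maps $\cA$ into $\cG^*_0\oplus\cG^*_1$. By Lemma 1.7, these are the pairs with $T=T_z+b$, $b\in A$. We write $b=\langle T\rangle$, so that $T(1)=\langle T\rangle-g_z$.

For $a\in A$, let $\varepsilon_a$ be the sum of multiplication by $da\in\cA^1$ and the odd derivation which vanishes on $\cA$ and sends $\eta$ to $\eta(a)$. This is an $A$-linear operator of degree 1, and
\[
[\varepsilon_a,c(w)]=w(a),\qquad\varepsilon_{ab}=a\varepsilon_b+b\varepsilon_a .
\tag{2.1.1}
\]

\begin{statement}{Theorem 2.2}
The operations
\[
[(z,T),(w,T')]=([z,w],[T,T']),\quad a*(z,T)=(az,\,aT+\varepsilon_ac(z)),\quad(z,T)(a)=z(a)
\]
make $(A,\widehat L)$ a Lie-Rinehart algebra, and the projection fits into an extension
\[
0\longrightarrow A\longrightarrow\widehat L\longrightarrow L\longrightarrow0 .
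\tag{2.2.1}
\]
The map $x\mapsto(x,T_x)$ is a morphism of Lie-Rinehart algebras from $H$ to $\widehat L$. Moreover,
\[
\langle[T,T']\rangle=z\langle T'\rangle-w\langle T\rangle+\tau(z,w),\qquad
\tau(z,w)=\tr(f_zg_w)-\tr(f_wg_z).
\tag{2.2.2}
\]
\end{statement}

\begin{proof}
Since $(A,L)$ is a Lie-Rinehart algebra, $[T,T']$ satisfies (1.5.5) for $[z,w]$. Its component of bidegree $(2,2)$ is $[g_z,g_w]=0$, so it maps $\cA$ into $\cG^*_0\oplus\cG^*_1$. Thus $\widehat L$ is a Lie algebra. Next,
\[
[aT+\varepsilon_ac(z),c(w)]=a\,c([z,w])-w(a)c(z)=c([az,w]),
\]
and $[aT+\varepsilon_ac(z),b]=az(b)$. Hence $a*(z,T)\in\widehat L$. By (2.1.1), $*$ is an $A$-module structure.

The operator $[T,\varepsilon_a]-\varepsilon_{z(a)}$ has degree 1. Its commutator with $c(w)$ is
\[
z(w(a))-[z,w](a)-w(z(a))=0,
\]
so it vanishes by Lemma 1.7. Consequently
\[
[T,aT'+\varepsilon_ac(w)]=\bigl(z(a)T'+\varepsilon_{z(a)}c(w)\bigr)+\bigl(a[T,T']+\varepsilon_ac([z,w])\bigr),
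\]
which is the Leibniz rule in $\widehat L$. The kernel of the projection consists of the pairs $(0,b)$, and $a*(0,b)=(0,ab)$.

Among the lifts of $x\in H$, the operator $T_x$ is the only one which annihilates 1. This property is preserved by commutators and by $*$, so the lift of $H$ is a morphism.

Finally, $\psi_{f_z}(g_w)=-\tr(f_zg_w)$. The component in $A$ of $TT'(1)=T(\langle T'\rangle-g_w)$ is therefore $z\langle T'\rangle+\langle T\rangle\langle T'\rangle+\tr(f_zg_w)$. This gives (2.2.2).
\end{proof}

\head{2.3. Divergences and curvature.}
A \emph{divergence} is an $R$-linear map $\partial\colon Q\to A$ such that $\partial(a\xi)=a\,\partial\xi+\xi(a)$. We extend it by zero on $H$ and put
\[
S_z=T_z+\partial z .
\]
These definitions make sense for a tame pre-Lie-Rinehart triple as well. For $(\xi,T)\in\widehat L$ we have
\[
\langle aT+\varepsilon_ac(\xi)\rangle=a\langle T\rangle+\xi(a).
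\tag{2.3.1}
\]
Hence the maps $z\mapsto(z,S_z)$ are exactly the $A$-linear sections of (2.2.1) which extend the lift of $H$. In particular, divergences exist when $Q$ is projective. By (2.2.2), the \emph{curvature} of the section is
\[
\kappa(z,w)=[S_z,S_w]-S_{[z,w]}=z(\partial w)-w(\partial z)-\partial[z,w]+\tau(z,w)\in A .
\tag{2.3.2}
\]
We call $\partial$ \emph{flat} if $\kappa=0$, that is, if the section is a morphism of Lie-Rinehart algebras.

Let $\cI$ be the kernel of the restriction map from the Maurer-Cartan algebra $\Alt_A(L,A)$ to $\cA$. The Leibniz rule and the Jacobi identity in $\widehat L$ show that $\kappa$ is a 2-cocycle in $\cI$. Two divergences differ by an arbitrary element of $\Hom_A(Q,A)=\cI^1$, and their curvatures differ by its coboundary. So, whenever a divergence exists, there is a well-defined class
\[
\kappa(L,H)\in\rH^2(\cI).
\tag{2.3.3}
\]

\head{Remark 2.4.}
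The extension and the lift of $H$ do not depend on the complement. Let $Q'$ be another complement, with algebra $\cG'$, and consider
\[
\cG'\longrightarrow\cG,\qquad\xi'_1\cdots\xi'_p\alpha\longmapsto c(\xi'_1)\cdots c(\xi'_p)\alpha .
\]
This $A$-linear map preserves the degree and the increasing filtration by $p$, and it is an isomorphism on the associated graded modules. It fixes $\cA$ and intertwines the operators $c(w)$. By Lemma 1.7 it also intertwines the $\varepsilon_a$. Conjugation by it therefore identifies the two extensions, together with the lifts of $H$.

\section{Generators and their curvature}

In the first two lemmas, $(A,H,Q)$ is merely a tame pre-Lie-Rinehart triple. An operator $\Delta$ of bidegree $(0,-1)$ vanishes on $\cA$. By (1.5.1) and Lemma 1.6, it is a generator if and only if
\[
[\Delta,\xi]=\theta_\xi+\Delta(\xi)\qquad(\xi\in Q),
\tag{3.0}
\]
and it then has order $\le2$.

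\begin{statement}{Lemma 3.1}
Restriction to $Q$ is a bijection from generators to divergences.
\end{statement}

\begin{proof}
Applying (3.0) to $a$ shows that $\Delta|_Q$ is a divergence. By Lemma 1.6 it determines $\Delta$. Conversely, given $\partial$, we adapt the formula for the case $H=0$, cf.\ \cite{H98}, and put
\[
\Delta(\xi_1\cdots\xi_p\alpha)=\sum_j(-1)^{j-1}\xi_{(j)}(\theta_{\xi_j}+\partial\xi_j)\alpha
+\sum_{j<k}(-1)^{j+k+1}[\xi_j,\xi_k]_Q\,\xi_{(jk)}\alpha .
\]
The right-hand side is $R$-multilinear and alternating in the $\xi_j$. Note that $\theta_{a\xi}=a\theta_\xi$ on $\cA$. Replacing $\xi_p$ by $a\xi_p$, or $\alpha$ by $a\alpha$, therefore has the same effect: the expression is multiplied by $a$, and $\sum_j(-1)^{j-1}\xi_j(a)\xi_{(j)}\alpha$ is added. So $\Delta$ is well defined on $\cG$. Separating the terms with $j=1$ gives (3.0).
\end{proof}

\begin{statement}{Lemma 3.2}
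Let $\Delta$ be the generator of a divergence $\partial$, and let $D=d+\Delta+\Psi$. Then
\begin{gather*}
[D,c(z)]=S_z,\tag{3.2.1}\\
[[D^2,c(z)],c(w)]=S_{[z,w]}-[S_z,S_w].\tag{3.2.2}
\end{gather*}
\end{statement}

\begin{proof}
By (3.0) and (1.5.4), $[D,\xi]=-g_\xi+\theta_\xi+\partial\xi+\psi_{f_\xi}=S_\xi$. The operator $[D,i_x]-T_x$ vanishes on $\cA$, where $D=d$ and $T_x=\theta_x$. It commutes with $Q$, because
\[
[[D,i_x],\eta]=[i_x,[D,\eta]]=[i_x,S_\eta]=c([x,\eta])=[T_x,\eta].
\]
So it is zero, which proves (3.2.1). Now $[D^2,c(z)]=[D,S_z]$, and
\[
[[D,S_z],c(w)]=[D,c([z,w])]-[S_z,[D,c(w)]]=S_{[z,w]}-[S_z,S_w].\qedhere
\]
\end{proof}

We can now answer Question 1.2.

\begin{statement}{Theorem 3.3}
Let $(A,H,Q)$ be a tame Lie-Rinehart triple.

{\rm(i)} Let $\Delta$ be a generator, and let $\kappa$ be the curvature of its divergence. Then $[d,\Delta]$ is the derivation which vanishes on $\cA$ and sends $\xi$ to $\kappa(\cdot,\xi)|_H\in\cA^1$. Furthermore,
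\[
(\Delta^2+[d,\Psi])(\xi_1\cdots\xi_p\alpha)=\sum_{j<k}(-1)^{j+k}\kappa(\xi_j,\xi_k)\,\xi_{(jk)}\alpha,
\tag{3.3.1}
\]
and $[\Delta,\Psi]=0$, $\Psi^2=0$.

{\rm(ii)} Strict generators correspond bijectively to flat divergences, that is, to the Lie-Rinehart splittings of {\rm(2.2.1)} which extend the lift of $H$. One exists if and only if there is a divergence and $\kappa(L,H)=0$. The strict generators then form a torsor under $\rH^1(\cI)$.

Conversely, let $(A,H,Q)$ be a tame pre-Lie-Rinehart triple such that $H$ has property {\rm P}. If $D^2=0$ for some generator, then $(A,H,Q)$ is a Lie-Rinehart triple.
\end{statement}

\begin{proof}
Write $D^2=E_1+E_2+E_3+E_4$, where
\[
E_1=[d,\Delta],\quad E_2=\Delta^2+[d,\Psi],\quad E_3=[\Delta,\Psi],\quad E_4=\Psi^2 .
\]
The operator $E_j$ has bidegree $(2-j,-j)$. By (3.2.2), $[[D^2,c(z)],c(w)]=-\kappa(z,w)$, an operator of bidegree $(0,0)$. Comparing bidegrees, we obtain
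\[
[[E_2,\xi],\eta]=-\kappa(\xi,\eta),\qquad[[E_j,\xi],\eta]=0\ \ (j\ne2),\qquad[[E_1,\xi],i_x]=\kappa(x,\xi).
\]

For $j\ge2$, both $E_j$ and $[E_j,\xi]$ vanish on $\cA$. By two applications of Lemma 1.6, $E_j$ is thus determined by its double commutators with $Q$. This gives $E_3=E_4=0$. It also gives (3.3.1), since the operator defined by the right-hand side has the double commutators $-\kappa(\xi,\eta)$.

The operator $[E_1,\xi]-\kappa(\cdot,\xi)|_H$ has bidegree $(1,0)$ and commutes with every $c(w)$. It vanishes by Lemma 1.7. Together with $E_1\cA=0$, this proves (i).

By (i), $D^2=0$ if and only if $\kappa$ vanishes on $H\times Q$ and on $Q\times Q$. It always vanishes on $H\times H$. So (ii) follows from Lemma 3.1 and (2.3); note that $\cI^0=0$, so that $\rH^1(\cI)$ is the module of cocycles in $\cI^1$.

For the converse, (3.2.2) gives $[S_z,S_w]=S_{[z,w]}$. Taking the commutator with $a$, we see that $L\to\operatorname{Der}_R(A)$ preserves brackets. Taking the commutator with $c(v)$, $v\in L$, we see that
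\[
c\bigl([z,[w,v]]-[w,[z,v]]-[[z,w],v]\bigr)=0 .
\]
But $c$ is injective. Indeed, $c(x+\xi)(1)=\xi$, and $i_x$ vanishes on $\cA^1$ only if $x=0$, by property P.
\end{proof}

As a consequence we obtain a counterpart of Theorem 2.8.3 of \cite{H05} in which $Q$ is arbitrary.

\begin{statement}{Corollary 3.4}
Let $H$ be a finitely generated projective $A$-module and $Q$ any $A$-module. Quasi-Batalin-Vilkovisky structures on $\Alt_A(H,\Lambda_AQ)$ correspond bijectively to Lie-Rinehart triple structures on $(A,H,Q)$ together with a flat divergence.
\end{statement}

\begin{proof}
We must recover the triple from a structure $(d,\Delta,\Psi)$. By \cite[Theorem 2.2.16]{H05}, $d|_\cA$ is the differential of a unique Lie-Rinehart structure on $(A,H)$. The map $d\colon Q\to\Hom_A(H,Q)$ makes $Q$ an $(A,H)$-module.

The derivation $\theta_\xi=\Phi^2_\Delta(\xi,\cdot)$ has bidegree $(0,0)$. Its restrictions to $A$, $Q$ and $\cA^1$ define $\xi(a)$, $[\xi,\eta]_Q$ and, by duality, $\xi\cdot x$. Since $\Phi^2_\Delta$ vanishes on $\cA\times\cA$, we have $\theta_{a\xi}=a\theta_\xi$ on $\cA$. Also $[\xi,\xi]_Q=[\Delta,\xi^2](1)=0$.

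For $\alpha\in\cA^1$, the expression $\Psi(\xi\eta\alpha)=\Phi^3_\Psi(\xi,\eta,\alpha)$ is $A$-trilinear, because $\Phi^3_\Psi$ vanishes for reasons of bidegree when one of these arguments is replaced by an element of $A$. So it equals $\alpha(\delta(\xi,\eta))$ for a unique alternating $A$-bilinear $\delta$.

We have obtained a tame pre-Lie-Rinehart triple with differential $d$ and generator $\Delta$. The given $\Psi$ is the operator (1.5.3), since both have order $\le3$ and they agree on products of at most three elements of the generating set $A\cup Q\cup\cA^1$. Theorem 3.3 completes the proof.
\end{proof}

\section{Quasi-Gerstenhaber algebras and higher homotopies}

Let $(A,H,Q)$ be a tame Lie-Rinehart triple. We do not assume that it has a generator. Identify $H$ with its lift, and let $\widehat Q\subseteq\widehat L$ be the preimage of $Q$. Then $\widehat L=H\oplus\widehat Q$, and $Q=\widehat Q/Ae$, where $e=(0,1)$. The following theorem answers Question 1.1.

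\begin{statement}{Theorem 4.1}
The Lie-Rinehart triple $(A,H,\widehat Q)$ is tame, and $(\xi,T)\mapsto\langle T\rangle$ is a flat divergence for it. Thus $\widehat\cG=\Lambda_A\widehat Q\otimes_A\cA$ is canonically a quasi-Batalin-Vilkovisky algebra. The data $(\cG;d,\ell_2,\Psi)$ constitute a quasi-Gerstenhaber algebra, namely the quotient of the quasi-Gerstenhaber algebra $\widehat\cG$ by the ideal generated by $e$.
\end{statement}

\begin{proof}
The exact sequence $\cA\to\cA\otimes_A\widehat Q\to\cA\otimes_AQ\to0$ maps to the exact sequence $0\to\cA\to\Alt_A(H,\widehat Q)\to\Alt_A(H,Q)$. The map on the right is injective. A diagram chase shows that the middle one is injective, and that its image consists of the forms which project into $\cA\otimes_AQ$. For $\hat z=(z,T)$, the form $g_{\hat z}$ projects to $g_z$. So the new triple is tame.

The map $f_{\hat z}$ is the composite of $\widehat Q\to Q$ with $f_z$. Hence the form $\tau$ of the new triple is the pullback of that of the old one. By (2.3.1), $\langle\cdot\rangle$ is a divergence on $\widehat Q$, and it vanishes on $H$. Comparing (2.3.2) for the new triple with (2.2.2) for the old one shows that its curvature is zero. Theorem 3.3 now makes $\widehat\cG$ a quasi-Batalin-Vilkovisky algebra.

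We next use a known identity, cf.\ \cite{Vo}. For an odd operator $D$ with $D(1)=0$, the left-hand side of (1.3.1), formed with $\Phi^k_D$ in place of $\ell_k$, equals $\Phi^n_{D^2}$. This holds over any ring. Indeed, adjoin variables $t_i$ of the parity of $u_i$ with $t_i^2=0$, and put $U=\prod(1+t_iu_i)$. For any $P$, the operator $U^{-1}PU$ is the sum, over all subsets of $\{1,\dots,n\}$, of the iterated commutators of $P$ with the corresponding $t_iu_i$. The odd element $N=U^{-1}D(U)$ has square zero, so that $U^{-1}D^2(U)=[U^{-1}DU,N](1)$. The coefficient of $t_1\cdots t_n$ is the identity in question.

Apply this to $D=D_0+D_1+D_2=d+\Delta+\Psi$ on $\widehat\cG$, and take the component which lowers $p$ by $n-1$. It consists of the terms $\Phi^{n-k+1}_{D_i}(\Phi^k_{D_j}(\dots),\dots)$ with $i+j=n-1$. Since $D_j$ has order $\le j+1$, such a term vanishes unless $k=j+1$. What remains is (1.3.1). So $\widehat\cG$ is a quasi-Gerstenhaber algebra.

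The element $e$ is central in $\widehat L$ and acts trivially on $A$. Hence $de=0$, $\theta_e=0$ and $[\Psi,e]=0$. Therefore $d$, $\ell_2$ and $\Psi$ pass to $\widehat\cG/e\widehat\cG=\cG$. There they induce the operations of (1.5), and all the required identities are inherited.
\end{proof}

One might hope to remove the obstruction by allowing more homotopies. A \emph{commutative homotopy Batalin-Vilkovisky structure} \cite{Kr} is a sequence of odd operators $\Delta_0=d,\Delta_1,\Delta_2,\dots$, with $\Delta_k$ of order $\le k+1$, such that $\sum_{i+j=n}\Delta_i\Delta_j=0$ for all $n$. We impose no homogeneity condition on these operators. The next theorem shows that the relations for $n=1$ and $n=2$ already force the obstruction to vanish.

\begin{statement}{Theorem 4.2}
Let $\Delta_1$ and $\Delta_2$ be odd operators on $\cG$, of orders $\le2$ and $\le3$, such that
\[
\Phi^2_{\Delta_1}=\ell_2,\qquad[d,\Delta_1]=0,\qquad\Delta_1^2+[d,\Delta_2]=0 .
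\]
Suppose that $\Phi^3_{\Delta_2}=\ell_3$, or that $dA$ generates the $A$-module $\cA^1$. Then the component of $\Delta_1$ of bidegree $(0,-1)$ is a strict generator.
\end{statement}

\begin{proof}
Taking components is compatible with commutators by bihomogeneous elements. So the component $\Delta$ of bidegree $(0,-1)$ is a generator, and the other components of $\Delta_1$ have order $\le1$. An operator of order $\le1$ which vanishes on $\cA$ and $Q$ is zero. Hence $\Delta_1$ has no component of bidegree $(j,k)$ with $k<-1$, nor with $k=-1$ and $j<0$. It follows that the component of $\Delta_1^2$ of bidegree $(0,-2)$ is $\Delta^2$.

Let $\Psi'$ be the component of $\Delta_2$ of bidegree $(-1,-2)$. Then
\[
[d,\Delta]=0,\qquad\Delta^2+[d,\Psi']=0 .
\]
By Theorem 3.3(i), the first equation says that the curvature $\kappa$ of $\Delta$ vanishes on $H\times Q$. Put $N=\Psi'-\Psi$. Applying the second equation and (3.3.1) to $\xi\eta a$, we find
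\[
N(d(\xi\eta a))=a\,\kappa(\xi,\eta).
\tag{4.2.1}
\]
It suffices to show that $N$ vanishes on $\cG^1_2$.

For $\alpha\in\cA^1$ we have $N(\xi\eta\alpha)=\Phi^3_N(\xi,\eta,\alpha)$. This is zero under the first hypothesis. In any case it is $A$-trilinear, as in the proof of Corollary 3.4. Comparing (4.2.1) with its special case $a=1$ thus gives $N(\xi\eta\,da)=0$. This settles the matter under the second hypothesis.
\end{proof}

\section{Finite rank and foliations}

Suppose that $Q$ is finitely generated and projective of constant rank $n$, and write $K=\Lambda^n_AQ$. A \emph{Bott connection} on $K$ is an $(A,L)$-connection which extends its $(A,H)$-module structure.

\begin{statement}{Proposition 5.1}
The assignment $\nabla_z=S_z|_K$ is a bijection from divergences to Bott connections on $K$, and $\nabla$ has curvature $\kappa$. Thus strict generators correspond to flat Bott connections. For a strict generator, $(\cG,D)$ is isomorphic to the Rinehart complex $\Alt_A(L,K)$ of $\nabla$, with degrees lowered by $n$.
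\end{statement}

\begin{proof}
The module $K$ is the whole of $\cG$ in degree $-n$, which is the lowest degree. So $S_z$ preserves $K$ and $c(z)$ annihilates it. On $K$ we therefore have $S_{az}=aS_z$ and $S_x=\theta_x$. Hence $\nabla$ is a Bott connection, and its curvature is (2.3.2). Divergences and Bott connections are both torsors under $\Hom_A(Q,A)$, and the assignment is equivariant.

For $u$ of degree $k-n$, put $\phi(u)(z_1,\dots,z_k)=c(z_k)\cdots c(z_1)u$. Up to sign, $\phi$ is the canonical isomorphism from $\cG^q_p$ to $\Alt^q_A(H,\Alt_A^{n-p}(Q,K))$. It carries $c(z)$ to contraction with $z$ and, by (1.5.5), $S_z$ to the Lie derivative. By (3.2.1) and induction on $k$, it carries $D$ to the Rinehart differential.
\end{proof}

An invariant orientation form is parallel for a unique Bott connection, which is flat. In this way Theorem 3.3 contains Theorem 6.10 of \cite{H05}. For $\delta=0$ we recover the correspondence of \cite[Theorem 5.4.6]{Htw}.

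Now let $\cF$ be a foliation of codimension $n\ge1$ on a manifold $M$. Let $A=C^\infty(M)$ and $L=\operatorname{Vect}(M)$, let $H$ consist of the vector fields tangent to $\cF$, and let $Q$ be a complement. A metric on the line bundle $K$ determines a flat connection $\nabla^0$. The Bott connections are the $\nabla^0+\vartheta$, where $\vartheta$ runs through the 1-forms extending a certain cocycle $\chi\in\cA^1$, and $\kappa=d\vartheta$. Up to normalization, $[\chi]\in\rH^1(\cA)$ is the \emph{Reeb class} and $[\vartheta\wedge(d\vartheta)^n]$ is the \emph{Godbillon-Vey class}.

Let $\cP$ be the sheaf of sections of $\Lambda Q$ which are constant along the leaves. By the Poincar\'e lemma it is the cohomology sheaf of $(\cG,d)$. In a foliation chart, it is the Gerstenhaber algebra of multivector fields in the transverse coordinates.

\begin{statement}{Theorem 5.2}
The following are equivalent.
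\begin{itemize}
\item[\rm(i)] The quasi-Gerstenhaber algebra $\cG$ has a strict generator.
\item[\rm(ii)] The Reeb class lies in the image of $\rH^1(M,\mathbb R)\to\rH^1(\cA)$.
\item[\rm(iii)] $\cF$ has an atlas whose transverse coordinate changes have locally constant Jacobian determinants.
\item[\rm(iv)] The sheaf $\cP$ of Gerstenhaber algebras has a generator of square zero.
\end{itemize}
\end{statement}

\begin{proof}
By Proposition 5.1, (i) says that $\chi$ extends to a closed form. This is equivalent to (ii), since every coboundary in $\cA^1$ extends to an exact form.

A strict generator is a local operator which anticommutes with $d$ and satisfies $\Delta^2=-\Psi d$ on $\cG^0_*$. So (i) implies (iv).

Assume (iv), and let $\Delta$ be the generator. Take transverse coordinates $y_1,\dots,y_n$, with coordinate fields $\xi_1,\dots,\xi_n$, and put $\varphi_i=\Delta\xi_i$. Then
\[
0=\Delta^2(\xi_i\xi_j)=\Delta(\varphi_i\xi_j-\varphi_j\xi_i)=\xi_j(\varphi_i)-\xi_i(\varphi_j).
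\]
So locally $\varphi_i=\xi_i(h)$ for a function $h(y)$. On vector fields, $\Delta$ is thus the divergence with respect to $e^hdy_1\cdots dy_n$. After replacing $y_1$ by a primitive of $e^h$ with respect to $y_1$, we may assume $h=0$. Two volume forms with the same divergence differ by a locally constant factor. Hence the charts so obtained satisfy (iii).

Finally, given (iii), declare $\xi_1\cdots\xi_n$ to be parallel in each chart. This defines a flat Bott connection, whence (i).
\end{proof}

In codimension one, (iii) says that $\cF$ is transversely affine, and its equivalence with (ii) is classical \cite{Se}. Condition (iv) supplements Theorem 4.2. The cohomology of a homotopy Batalin-Vilkovisky algebra in the general sense of \cite{GTV} is a Batalin-Vilkovisky algebra. So, unless (i) holds, no sheaf of such algebras has $\cP$ as its cohomology sheaf of Gerstenhaber algebras. The proof that (i), (iii) and (iv) are equivalent applies equally to a complex manifold, with $H$ and $Q$ the vector fields of types $(0,1)$ and $(1,0)$ and with holomorphic charts.

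\head{5.3. The Laplacian.}
By Theorem 3.3(i), the Laplacian $d\Delta+\Delta d$ is contraction with $\kappa|_{H\times Q}$. This is the cocycle which defines the Atiyah class of $K$ in $\rH^1(H,\Hom_A(Q,A))$, cf.\ \cite{CSX}. By (2.3), the cocycle runs through its whole class as the generator varies. So a generator with zero Laplacian exists precisely when this Atiyah class vanishes. For such a generator, $\kappa$ is a 2-form on $L/H$, and hence $\kappa^n=0$. Thus each of the following properties of a foliation implies the next:
\begin{itemize}
\item[(1)] there is an invariant transverse volume form;
\item[(2)] there is a strict generator;
\item[(3)] there is a generator with zero Laplacian;
\item[(4)] the Godbillon-Vey class is zero.
\end{itemize}

\head{Illustration 5.4.}
None of these implications can be reversed, even for transversely oriented foliations of closed manifolds.

(i) The foliation $dy=0$ of $\mathbb R^2\setminus\{0\}$ descends to the torus obtained by identifying $v$ with $2v$. It is transversely affine, so (2) holds. The positive horizontal axis yields a closed leaf with holonomy $y\mapsto2y$, so (1) fails.

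(ii) Let $\mathfrak g=\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak{sl}_2(\mathbb R)$, with standard bases $e,h,f$ and $e',h',f'$. Let $\mathfrak h$ be spanned by $e$ and $h+h'$. For a cocompact lattice $\Gamma$, the left invariant fields in $\mathfrak h$ define a foliation of $M=\Gamma\backslash(\mathrm{SL}_2(\mathbb R)\times\mathrm{SL}_2(\mathbb R))$. In a left invariant trivialization of $K$, the cocycle $\chi$ is the trace of the action on $\mathfrak g/\mathfrak h$. Thus $\chi(e)=0$ and $\chi(h+h')=-2$. In terms of the dual basis, $\vartheta=-2h'^*$ extends $\chi$, and $d\vartheta=2e'^*\wedge f'^*$ vanishes when an argument lies in $\mathfrak h$. So (3) holds.

Suppose that a closed form $\vartheta'$ extended $\chi$. Put $\lambda(v)=\int_M\vartheta'(v)$ for $v\in\mathfrak g$, using the invariant probability measure. Then $\lambda$ vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak g$, whereas $\lambda(h+h')=-2$. So (2) fails.

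(iii) Suspend an orientation preserving diffeomorphism of the circle which has an isolated fixed point with derivative 1. The resulting foliation of the torus satisfies (4) for reasons of dimension. The holonomy at the fixed point is not affine in any coordinate, so (2) fails. In codimension one, $\kappa$ vanishes on $Q\times Q$, so (2) and (3) are equivalent. Hence (3) fails.

\head{Remark 5.5.}
The statement about general homotopy Batalin-Vilkovisky algebras which follows Theorem 5.2 requires sheaves, at least in the complex case. Let $M$ be a compact Riemann surface of genus $\ge2$. Its tangent bundle has non-zero degree, so $\cG$ has no strict generator. Let $V$ be a bigraded complement of $d\cG^0_*$ in $\cG^1_*$. Since $\cG^2_*=0$, the space $\mathbb C\oplus V$ is a subalgebra on which $d$ and $\ell_2$ vanish. There are no non-zero holomorphic vector fields, so its inclusion in $\cG$ is a quasi-isomorphism of differential Gerstenhaber algebras. Yet $\mathbb C\oplus V$ has the strict generator 0.

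\section{Triples of infinite rank}

In infinite rank there is no top exterior power, but Theorem 3.3 still decides whether a strict generator exists.

\head{Illustration 6.1.}
Let $A=R$, and let $L$ be the Witt algebra, with basis $e_m$ $(m\in\mathbb Z)$ and $[e_m,e_k]=(k-m)e_{m+k}$. Let $H$ be spanned by the $e_m$ with $m\ge-1$, and $Q$ by the others. The triple is tame by (1.4)(c), and $\delta=0$. So $\cG$ is a differential Gerstenhaber algebra. We have $\tau(e_m,e_k)=0$ unless $m+k=0$, and, for $m\ge1$,
\[
\tau(e_m,e_{-m})=\sum_{k=-1}^{m-2}(k+m)(k-2m)=-13\binom{m+1}{3}.
\]
This is the familiar cocycle of central charge $-26$, cf.\ \cite{Fe}. Since $[e_2,e_{-2}]\in H$, formula (2.3.2) gives $\kappa(e_2,e_{-2})=-13$ for every divergence. If $13=0$ in $R$, the zero divergence is flat. Hence {\slshape $\cG$ has a generator making it a differential Batalin-Vilkovisky algebra if and only if $13=0$ in $R$}.

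We conclude by showing that $\cG$ cannot in general be replaced by the algebra of all forms.

\begin{statement}{Proposition 6.2}
There is a tame Lie-Rinehart triple over $\mathbb Z$, with $H$ and $Q$ free, such that $\cG$ has a strict generator and the following holds. No bracket on $\Alt_A(H,\Lambda_AQ)$ extending $\ell_2$ has a generator, and no such bracket belongs, together with the Rinehart differential, to a quasi-Gerstenhaber structure.
\end{statement}

\begin{proof}
Let $A=\mathbb Z[s,y_0,y_1,\dots,t_1,t_2,\dots]$, and let $L$ be the $A$-span of the partial derivatives. Let $H$ have the basis $x_j=\partial/\partial y_j$ $(j\ge0)$, and let $Q$ have the basis
\[
\xi_0=\frac{\partial}{\partial s},\qquad\xi_j=\frac{\partial}{\partial t_j}-(s+y_0)\frac{\partial}{\partial y_j}\quad(j\ge1).
\]
Up to order, the only non-zero brackets of basis elements are $[\xi_j,\xi_0]=[\xi_j,x_0]=x_j$ for $j\ge1$. Hence $d\xi_j=0$ for all $j$, and the triple is tame. By (2.3.2), the divergence which vanishes on the $\xi_j$ is flat.

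For any sequence of integers $\nu=(\nu_1,\nu_2,\dots)$, the sums
\[
u_\nu=\sum_{j\ge1}\nu_j\,\xi_j\,dy_j,\qquad v_\nu=\sum_{j\ge1}\nu_j\,\xi_j\xi_0\,dy_j
\]
define elements of $\Alt^1_A(H,\Lambda_AQ)$. By Specker's theorem \cite{Sp}, every homomorphism $\prod_{j\ge1}\mathbb Z\to\mathbb Z$ vanishes on all but finitely many unit vectors.

Suppose that $\Delta$ is a generator. By (3.0), the value of $\Delta(\xi_j\,dy_j)$ on $x_0$ is $-1$ for all $j\ge1$. So the constant term of $(\Delta u_\nu)(x_0)$ is a homomorphism which contradicts Specker's theorem.

Suppose that $\Psi'$ is the third order operator of a quasi-Gerstenhaber structure. The identity (1.3.1) for the arguments $\xi_j,\xi_0,y_j$ reads $\Psi'(\xi_j\xi_0\,dy_j)+\xi_0(\xi_j(y_j))=0$. Thus $\Psi'(\xi_j\xi_0\,dy_j)=1$ for all $j\ge1$, and the constant term of $\Psi'(v_\nu)$ gives the same contradiction.
\end{proof}

\end{document}
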